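\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.6in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Dxa}{{}_xD_\delta^a}

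\title{Exact Growth Indices and Lyapunov Exponents for\\
the Nonlinear Fractional Stochastic Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5.2in}
\footnotesize \textbf{Abstract:}
We determine the growth indices of exponential type for the stochastic heat
equation on $\R$ with a stable generator of order $a\in\;]1,2[$ and noise term
$\rho(u)\dot W$. For $\rho(u)=\lambda u$ and nonnegative initial data with
compact support, the lower and upper indices of every real order $p>1$ are both
equal to $\gamma_\lambda(p)/((1+a)p)$, where $\gamma_\lambda(p)$ is the moment
Lyapunov exponent. This answers a question of Chen and Dalang \cite{CD}. We also
treat nonlinear coefficients with $\inf_{u\ne0}|\rho(u)/u|>0$. If $|\rho(u)|/u$
has limits $\lambda_0$ at zero and $\lambda_\infty$ at infinity, then the Lyapunov
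exponent exists and equals $\gamma_{\lambda_\infty}(p)$, and both indices equal
$\gamma_{\lambda_\infty}(p)/((1+a)\min(p,q))$, where
$\gamma_{\lambda_0}(q)=\gamma_{\lambda_\infty}(p)$. The formula extends to initial
data with any power decay. When the limits do not exist, we obtain two-sided
bounds and show by an example that the two indices can differ.

\vspace{2ex}
\textbf{MSC 2020 subject classifications:} Primary 60H15. Secondary 60G52, 35R60.

\vspace{2ex}
\textbf{Keywords:} fractional stochastic heat equation, parabolic Anderson model,
growth indices, Lyapunov exponents, intermittency, stable processes.
\end{minipage}
\end{center}

\section{Introduction}

This paper is about the large-time behavior of the moments of the solution to
\begin{align}\label{E:Main}
\begin{cases}
\left(\dfrac{\partial}{\partial t}-\Dxa\right)u(t,x)=\rho(u(t,x))\,\dot W(t,x),
& t>0,\ x\in\R,\\
u(0,\cdot)=\mu.
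\end{cases}
\end{align}
Here $\Dxa$ generates a stable process of order $a\in\;]1,2[$ and skewness
$\delta$, $\dot W$ is space-time white noise, $\mu$ is a nonnegative measure, and
$\rho$ is a Lipschitz function with $\rho(0)=0$. Unless stated otherwise,
$|\delta|<2-a$, so that the process jumps in both directions.

Equation \eqref{E:Main} was solved by Debbi and Dozzi \cite{DD} for bounded
initial data, and by Chen and Dalang \cite{CD} for a class of measures. Chen and
Kim \cite{CK} proved the comparison principle. The growth of the solution is
measured by the {\it lower and upper Lyapunov exponents}
\[
\underline m_p(x):=\liminf_{t\to\infty}\frac1t\log\E\left(|u(t,x)|^p\right),\qquad
\overline m_p(x):=\limsup_{t\to\infty}\frac1t\log\E\left(|u(t,x)|^p\right).
\]
For $p\ge2$, these are positive and finite (see \cite{FK,CD,FLO}) when, for some
$l_\rho>0$,
\begin{align}\label{E:lingrow}
|\rho(z)|\ge l_\rho\,|z|\qquad\text{for all $z\in\R$.}
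\end{align}

Conus and Khoshnevisan \cite{CoK} began the study of how far from the origin the
moments are large when $\mu$ is localized. For generators with light tails, this
distance is linear in $t$. For the Laplacian and linear $\rho$, its exact speed
was found in \cite{CDheat} for $p=2$; see \cite{HLN} for higher moments. For
\eqref{E:Main}, Chen and Dalang \cite{CD} discovered that the distance is
exponential in $t$. Set
\[
S_p(t,\alpha):=\sup_{|x|\ge\exp(\alpha t)}\E\left(|u(t,x)|^p\right).
\]
Their {\it growth indices of exponential type} are
\begin{align*}
\underline e(p)&:=\sup\Big\{\alpha>0:\ \liminf_{t\to\infty}t^{-1}\log S_p(t,\alpha)>0\Big\},\\
\overline e(p)&:=\inf\Big\{\alpha>0:\ \limsup_{t\to\infty}t^{-1}\log S_p(t,\alpha)<0\Big\}.
\end{align*}
(Limits are written in \cite{CD}. As these are not known to exist, we take the
reading that puts the two indices furthest apart.) According to
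\cite[Theorem 3.6]{CD}, $0<\underline e(p)\le\overline e(p)<\infty$ for $p\ge2$ and
well-localized $\mu$. Whether $\underline e(p)=\overline e(p)$ when
$\rho(u)=\lambda u$ is left open in \cite[Remark 3.7]{CD}. Guerngar and Nane
\cite{GN} extended the theorem to time-fractional equations, and Shiozawa and Wang
\cite{SW} extended it to L\'evy noise, in both cases with bounds that do not
match. To our knowledge, no finite value of these indices has been computed for
\eqref{E:Main}, even for $p=2$.

We first answer this question. Let $\gamma_\lambda(p)$ be the Lyapunov exponent
for $\rho(u)=\lambda u$ and constant initial data. For this $\rho$ and every
$\mu\ne0$ with compact support, we prove that
\begin{align}\label{E:IntroLin}
\underline e(p)=\overline e(p)=\frac{\gamma_\lambda(p)}{(1+a)p}
\qquad\text{for all real $p>1$.}
\end{align}
This includes the extreme case $|\delta|=2-a$, for which \cite{CD} has no lower
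bound. In particular,
\[
\underline e(2)=\overline e(2)=\frac1{2(1+a)}
\left(\frac{\lambda^2}{a\sin(\pi/a)\,(2\cos(\pi\delta/2))^{1/a}}\right)^{a/(a-1)}.
\]

Our main result, Theorem \ref{T:Growth}, concerns the nonlinear equation. Suppose
that \eqref{E:lingrow} holds, and that $|\rho(z)|/z$ tends to $\lambda_0$ as
$z\downarrow0$ and to $\lambda_\infty$ as $z\to\infty$. Suppose also that
$\E\,u(1,x)$ decays like $|x|^{-\beta}$, so that $\beta=1+a$ when $\mu$ has compact
support. Then, for all real $p>1$, the Lyapunov exponent exists and equals
$\gamma_{\lambda_\infty}(p)$, and
\begin{align}\label{E:IntroNonlin}
\underline e(p)=\overline e(p)=\frac{\gamma_{\lambda_\infty}(p)}{\min\{(1+a)p,\ \beta q\}},
\qquad\text{where}\quad\gamma_{\lambda_0}(q)=\gamma_{\lambda_\infty}(p).
\end{align}
Thus the indices depend on $\rho$ only through its two limiting slopes. The
existence of the limits cannot be dropped: Proposition \ref{P:Example} gives a
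Lipschitz $\rho$ for which $\underline e(p)<\overline e(p)$.

Informally, the two terms in the minimum are two ways of producing a peak at a
distant point $x$. A peak can grow near the origin and send a fraction
$|x|^{-1-a}$ of its mass to $x$ in one jump, which costs $|x|^{-(1+a)p}$ in the
$p$-th moment. This resembles the propagation in the fractional Fisher--KPP
equation \cite{CR}. Alternatively, the small mass $|x|^{-\beta}$ that is near $x$
from the start can climb to order one under the slope $\lambda_0$, and then grow
under the slope $\lambda_\infty$. This costs $|x|^{-\beta q}$. In the proof, we
replace $z^p$ by a function that behaves like $z^q$ near zero and like $z^p$ near
infinity, so that its expectation grows at the same rate in both regimes.

Section \ref{S:Pre} fixes the notation, and Section \ref{S:Main} states the
results. Existence and comparison are proved in Section \ref{S:Ex}. Section
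\ref{S:Lin} treats the linear equation, and Section \ref{S:Nonlin} the nonlinear
one.

\section{Preliminaries and notation}\label{S:Pre}

We write $\br x:=1+|x|$ and $\Norm{\cdot}_p$ for the norm of $L^p(\Omega)$, and we
set
\[
a^*:=\frac a{a-1},\qquad\vartheta:=\frac{a-1}4 .
\]
The Lipschitz constant of $\rho$ is $L$. The letters $c$ and $C$ denote positive
finite constants whose values may vary. The Green function
\[
G(t,x):=\frac1{2\pi}\int_\R\ud\xi\,
\exp\left\{i\xi x-t|\xi|^ae^{-i\delta\pi\,\mathrm{sgn}(\xi)/2}\right\}
\]
is a probability density in $x$. It has the semigroup property and the scaling
property $G(t,x)=t^{-1/a}G(1,t^{-1/a}x)$, and it satisfies the classical bounds
\begin{align}\label{E:G}
\frac{c\,t}{(t^{1/a}+|x|)^{1+a}}\le G(t,x)\le\frac{C\,t}{(t^{1/a}+|x|)^{1+a}},
\qquad t>0,\ x\in\R;
\end{align}
see \cite[Lemmas 4.1 and 5.1]{CD}. If $|\delta|=2-a$, the upper bound still holds,
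and $G(1,x)\ge c|x|^{-1-a}$ near one of $+\infty$ and $-\infty$; see
\cite[Lemma 4.1 (v), (vi)]{CD}.

Let $\calM$ be the set of nonnegative Borel measures on $\R$ with
$\int\br y^{-1-a}\mu(\ud y)<\infty$. Put
\[
J_\mu(t,x):=\int_\R G(t,x-y)\,\mu(\ud y),
\]
and write $J_f$ when $\mu(\ud y)=f(y)\ud y$. By \eqref{E:G}, $J_\mu\equiv\infty$ for
a nonnegative measure outside $\calM$. The nonnegative measures allowed in
\cite{CD} are those for which $J_\mu(1,\cdot)$ is bounded. We need the larger class
$\calM$ in order to restart the equation from $u(t,\cdot)$.

Let $(\calF_t)$ be the augmented filtration of $W$. For a predictable field $H$,
we denote by
\[
\calI[H](t,x):=\iint_{[0,t]\times\R}G(t-s,x-y)H(s,y)\,W(\ud s,\ud y)
\]
its stochastic convolution in the sense of Walsh \cite{W}.

\begin{definition}\label{D:Sol}
A {\it solution} to \eqref{E:Main} is a predictable, $L^2(\Omega)$-continuous field
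$u$ on $]0,\infty[\,\times\R$ such that:
\begin{enumerate}[(1)]
\item for each $T>0$, $\Norm{u(t,x)}_2\le C_TJ_\mu(t,x)$ on $]0,T]\times\R$;
\item for each $(t,x)$, $u(t,x)=J_\mu(t,x)+\calI[\rho(u)](t,x)$ a.s.
\end{enumerate}
\end{definition}

Such a field is a random field solution in the sense of \cite[Definition 2.1]{CD}.
For the initial data considered there, it is therefore the solution given by
\cite[Theorem 3.1]{CD}.

When $\rho(z)=\lambda z$ with $\lambda>0$, we denote the solution by
$U_\lambda^\mu$. We write $M_\lambda(t):=U^\mu_\lambda(t,0)$ when $\mu$ is Lebesgue
measure, and $Z_\lambda(s,y;t,x)$ for the solution started at time $s$ from the
Dirac mass at $y$. By \cite[Theorem 1.1]{CK}, which holds for $|\delta|\le2-a$ and
for the initial data of \cite{CD}, ordered initial data give a.s.\ ordered
solutions. We only use the consequence
\begin{align}\label{E:Zpos}
Z_\lambda(s,y;t,x)\ge0\quad\text{a.s.}
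\end{align}

\section{Main results}\label{S:Main}

\subsection{Existence, uniqueness and moments}

\begin{theorem}[Existence, uniqueness and moments]\label{T:Ex}
For each $\mu\in\calM$, equation \eqref{E:Main} has a solution $u$, unique up to
versions. Moreover:
\begin{enumerate}[(1)]
\item For each $p\ge1$, there is $C=C(a,\delta,p,L)$ such that for all $t>0$ and
$x\in\R$,
\begin{align}\label{E:Apriori}
J_\mu(t,x)=\E\,u(t,x)\le\Norm{u(t,x)}_p\le2e^{Ct}J_\mu(t,x).
\end{align}
\item If $u'$ starts from $\mu'\in\calM$ and $\mu\le\mu'$, then
$0\le u(t,x)\le u'(t,x)$ a.s.
\item For $s>0$, the measure $u(s,y)\ud y$ is a.s.\ in $\calM$. Given $\calF_s$,
the field $u(s+\cdot,\cdot)$ has the law of the solution started from this measure.
\end{enumerate}
\end{theorem}

This theorem is proved in Section \ref{S:Ex}.

\begin{remark}
The kernel $\mathcal K(t,x)$ of \cite{CD} equals
$\lambda^2\E\,Z_\lambda(0,0;t,x)^2$. By \eqref{E:Apriori}, it is of order
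$|x|^{-2(1+a)}$ as $|x|\to\infty$. Hence the pointwise lower bound of order
$|x|^{-2}$ in Proposition 3.3 of the September 2014 preprint of \cite{CD} cannot
hold as stated. We do not use that proposition or its consequences.
\end{remark}

\subsection{Estimates for the linear equation}

\begin{proposition}[The function $\gamma$]\label{P:gamma}
For $\lambda>0$ and $p\ge1$, the limit
\[
\gamma_\lambda(p):=\lim_{t\to\infty}\frac1t\log\E\left(M_\lambda(t)^p\right)
\]
exists and is finite. With $\gamma:=\gamma_1$, we have
$\gamma_\lambda(p)=\lambda^{2a^*}\gamma(p)$ and
\begin{align}\label{E:gamma2}
\gamma(2)=\left(a\sin(\pi/a)\,(2\cos(\pi\delta/2))^{1/a}\right)^{-a^*}.
\end{align}
The function $\gamma$ is a convex increasing bijection from $[1,\infty[$ onto
$[0,\infty[$, and the ratio $\gamma(p)/(p(p-1)^{a^*})$ is nonincreasing on
$]1,\infty[$.
\end{proposition}

This proposition rests on known arguments. For \eqref{E:gamma2}, see
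\cite{FK,CGS}. The last assertion uses the hypercontractivity argument of L\^e
\cite{Le}. We have no closed formula for $\gamma(p)$ when $p\notin\{1,2\}$. For
$\delta=0$, it is of order $p^{1+a^*}$ as $p\to\infty$, by \cite{CGS}.

The point of the next estimate is that it is uniform in $x$ and in $\mu$.

\begin{proposition}[Uniform moment asymptotics]\label{P:Lin}
Let $\lambda>0$, $p\ge1$ and $\eps>0$. There is $C$ such that for all
$\mu\in\calM$, $t>0$ and $x\in\R$,
\[
C^{-1}e^{(\gamma_\lambda(p)-\eps)t}J_\mu(t,x)^p\le\E\left(U_\lambda^\mu(t,x)^p\right)
\le C\,e^{(\gamma_\lambda(p)+\eps)t}J_\mu(t,x)^p.
\]
\end{proposition}

\begin{corollary}[Growth indices, linear case]\label{C:Lin}
Let $|\delta|\le2-a$ (equality is allowed, and Proposition \ref{P:gamma} remains
valid). Let $\rho(z)=\lambda z$ with $\lambda>0$, and let $\mu\in\calM$ be nonzero
with compact support. Then for all $p>1$ and $\alpha>0$,
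\[
\lim_{t\to\infty}\frac1t\log S_p(t,\alpha)=\gamma_\lambda(p)-(1+a)p\,\alpha .
\]
In particular, \eqref{E:IntroLin} holds.
\end{corollary}

These three results are proved in Section \ref{S:Lin}.

\subsection{Growth indices and Lyapunov exponents}

Assume \eqref{E:lingrow}. For $*\in\{0,\infty\}$, define, with $z>0$,
\[
l_*:=\liminf_{z\to*}\frac{|\rho(z)|}z,\qquad L_*:=\limsup_{z\to*}\frac{|\rho(z)|}z .
\]
These four numbers lie in $[l_\rho,L]$. Given $p>1$, Proposition \ref{P:gamma}
allows us to define $\gamma_\pm>0$ and $q_\pm>1$ by
\begin{align}\label{E:qpm}
\gamma_-:=\gamma_{l_\infty}(p)=\gamma_{l_0}(q_-),\qquad
\gamma_+:=\gamma_{L_\infty}(p)=\gamma_{L_0}(q_+).
\end{align}

\begin{theorem}[Lyapunov exponents]\label{T:Lyap}
Suppose that \eqref{E:lingrow} holds and that $\mu\in\calM$, $\mu\ne0$. For all
$p>1$ and $x\in\R$,
\[
\gamma_-\le\underline m_p(x)\le\overline m_p(x)\le\gamma_+ .
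\]
In particular, if $|\rho(z)|/z\to\lambda_\infty$ as $z\to\infty$, then
$\underline m_p(x)=\overline m_p(x)=\lambda_\infty^{2a^*}\gamma(p)$.
\end{theorem}

To measure the decay of $\mu\ne0$, set $j(R):=1\wedge\sup_{|x|\ge R}J_\mu(1,x)$ and
\[
\underline\beta:=\liminf_{R\to\infty}\frac{-\log j(R)}{\log R},\qquad
\overline\beta:=\limsup_{R\to\infty}\frac{-\log j(R)}{\log R}.
\]
By \eqref{E:G}, $0\le\underline\beta\le\overline\beta\le1+a$. Both numbers equal
$1+a$ if $\mu$ has compact support. Both equal $\min(b,1+a)$ if $\mu$ has a density
comparable to $\br y^{-b}$ with $b\ge0$, as one sees by splitting the integral
$J_\mu(1,x)$ at $|y|=|x|/2$.

\begin{theorem}[Growth indices]\label{T:Growth}
Suppose that \eqref{E:lingrow} holds and that $\mu\in\calM$, $\mu\ne0$. Let $p>1$.
\begin{enumerate}[(1)]
\item With the convention $\gamma_\pm/0=+\infty$,
\begin{align}\label{E:Bounds}
\frac{\gamma_-}{\min\{(1+a)p,\ \overline\beta q_-\}}\le\underline e(p)\le\overline e(p)
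\le\frac{\gamma_+}{\min\{(1+a)p,\ \underline\beta q_+\}}.
\end{align}
\item Suppose that $l_0=L_0=:\lambda_0$, $l_\infty=L_\infty=:\lambda_\infty$ and
$\underline\beta=\overline\beta=:\beta$. Let $q>1$ solve
$\gamma(q)=(\lambda_\infty/\lambda_0)^{2a^*}\gamma(p)$, and set
$\kappa:=\min\{(1+a)p,\beta q\}$. Then
\[
\underline e(p)=\overline e(p)=\gamma_{\lambda_\infty}(p)/\kappa .
\]
If $\beta>0$, then for $0<\alpha<\gamma_{\lambda_\infty}(p)/\kappa$,
\[
\lim_{t\to\infty}\frac1t\log S_p(t,\alpha)=\gamma_{\lambda_\infty}(p)-\kappa\alpha .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\mu$ have compact support in part (2), so that $\kappa=(1+a)\min(p,q)$. There
is a transition at $\lambda_0=\lambda_\infty$. For $\lambda_0\le\lambda_\infty$, the
index is that of the linear equation with slope $\lambda_\infty$. For
$\lambda_0>\lambda_\infty$, it increases strictly with $\lambda_0$, and it tends to
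$p$ times the linear value as $\lambda_0\to\infty$. The Lyapunov exponent does not
depend on $\lambda_0$, so it does not determine the growth index.
\end{remark}

Both outer inequalities in \eqref{E:Bounds} can be equalities while the middle one
is strict.

\begin{proposition}[The indices can differ]\label{P:Example}
Let $p>1$ and $0<\lambda_1<\lambda_2$, and let $\mu$ be the Dirac mass at $0$. There
is a Lipschitz function $\rho$ satisfying \eqref{E:lingrow}, with
$l_0=L_0=l_\infty=\lambda_1$ and $L_\infty=\lambda_2$, such that
\[
\underline e(p)=\frac{\gamma_{\lambda_1}(p)}{(1+a)p}
<\frac{\gamma_{\lambda_2}(p)}{(1+a)p}=\overline e(p).
\]
\end{proposition}

The results of this subsection are proved in Section \ref{S:Nonlin}. Their proofs
use both bounds in \eqref{E:G}, so the nonlinear equation with $|\delta|=2-a$ is
not covered.

\section{Proof of Theorem \ref{T:Ex}}\label{S:Ex}

The theorem follows from four lemmas, which are also used later. Part (2) of the
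first one is a form of the 3P inequality of Bogdan and Jakubowski \cite{BJ}. Set
\[
k(s,t):=s^{-1/a}+(t-s)^{-1/a},\qquad0<s<t.
\]

\begin{lemma}\label{L:Kernel}
There is $C=C(a,\delta)$ such that for all $\nu\in\calM$ and $x,y\in\R$:
\begin{enumerate}[(1)]
\item $J_\nu(s,y)\le C\,(s\vee s^{-1})(t\vee t^{-1})\br{x-y}^{1+a}J_\nu(t,x)$ for
$s,t>0$;
\item $G(t-s,x-y)J_\nu(s,y)\le C\,k(s,t)J_\nu(t,x)$ for $0<s<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat the Dirac mass at a point $z$. By \eqref{E:G}, the quantity
$G(t,x)\br x^{1+a}$ lies between $c/(t\vee t^{-1})$ and $C(t\vee t^{-1})$. Together
with $\br{x-z}\le\br{x-y}\br{y-z}$, this gives (1).

For (2), one of $(t-s)^{1/a}+|x-y|$ and $s^{1/a}+|y-z|$ is at least
$(t^{1/a}+|x-z|)/2$. By \eqref{E:G}, the corresponding factor of
$G(t-s,x-y)G(s,y-z)$ is at most $CG(t,x-z)$. The other factor is at most $Ck(s,t)$.
\end{proof}

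\begin{lemma}\label{L:Conv}
Let $r\ge2$ and $\nu\in\calM$. If $H$ is predictable and
$\Norm{H(s,y)}_r\le\phi(s)J_\nu(s,y)$, then
\[
\Norm{\calI[H](t,x)}_r^2\le C_r\,J_\nu(t,x)^2\int_0^tk(s,t)\phi(s)^2\,\ud s .
\]
If $\phi$ is bounded on bounded intervals, then $\calI[H]$ is
$L^r(\Omega)$-continuous, and so it has a predictable version.
\end{lemma}

\begin{proof}
Let $h_{t,x}(s,y):=1_{\{s<t\}}G(t-s,x-y)J_\nu(s,y)$. The Burkholder--Davis--Gundy
and Minkowski inequalities bound the left-hand side by
$C_r\iint\phi^2h_{t,x}^2\,\ud s\,\ud y$. For $s<t$, we have
$\int h_{t,x}(s,y)\ud y=J_\nu(t,x)$, and $h_{t,x}(s,y)\le Ck(s,t)J_\nu(t,x)$ by
Lemma \ref{L:Kernel}. This proves the bound.

For the continuity, it suffices by the same inequalities to show that
$(t,x)\mapsto h_{t,x}$ is continuous in $L^2(\ud s\,\ud y)$. It is continuous in
$L^1$ by Scheff\'e's lemma, because $\iint h_{t,x}=tJ_\nu(t,x)$ is continuous. It is
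locally bounded in $L^m$ for $2<m<1+a$, because
$\iint h_{t,x}^m\le CJ_\nu(t,x)^m\int_0^tk(s,t)^{m-1}\ud s$. Interpolation gives
continuity in $L^2$.
\end{proof}

\begin{lemma}\label{L:Fixed}
Let $F(s,y,z)$ be a predictable random coefficient that is $L$-Lipschitz in $z$ and
vanishes at $z=0$. Let $\mu\in\calM$ and $r\ge2$.
\begin{enumerate}[(1)]
\item The equation $v=J_\mu+\calI[F(v)]$ has an $L^r(\Omega)$-continuous solution
with $\Norm{v(t,x)}_r\le2e^{Ct}J_\mu(t,x)$, where $C=C(a,\delta,r,L)$. It is unique
among predictable fields that satisfy $\Norm{v}_2\le C_TJ_\nu$ on each
$]0,T]\times\R$ for some $\nu\in\calM$.
\item Suppose that, on $]0,T]\times\R$, we have $w=J_\mu+\calI[F(w)+H]$, that
$\Norm w_r$ is bounded by a multiple of $J_\mu$, and that for some $\nu\in\calM$,
\[
\Norm{H(s,y)}_r\le(1+s^{-\vartheta/a})J_\nu(s,y).
\]
Then $\Norm{w-v}_r\le CJ_\nu$ on $]0,T]\times\R$, where $C=C(a,\delta,r,L,T)$.
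\end{enumerate}
\end{lemma}

\begin{proof}
For $\nu\ne0$, $\omega>0$ and $T\le\infty$, set
\[
N_\nu(v):=\sup_{0<t\le T,\ x\in\R}e^{-\omega t}\Norm{v(t,x)}_r/J_\nu(t,x).
\]
We have $\int_0^tk(s,t)e^{-2\omega(t-s)}\ud s\le C\omega^{-1/a^*}$ for all $t$. By
Lemma \ref{L:Conv}, we can therefore fix $\omega=\omega(a,\delta,r,L)$ so that
\begin{align}\label{E:Contr}
N_\nu\big(\calI[F(v)]-\calI[F(v')]\big)\le\tfrac12N_\nu(v-v').
\end{align}
Picard iteration with $\nu=\mu$ gives a solution with $N_\mu(v)\le2$ (if $\mu=0$,
take $v=0$). Uniqueness follows from \eqref{E:Contr} with $r=2$.

For (2), let $\nu':=\nu+\eps\mu$, so that $N_{\nu'}(w-v)<\infty$. Since
$1+2\vartheta<a$, the integral $\int_0^tk(s,t)(1+s^{-\vartheta/a})^2\ud s$ is bounded
for $t\le T$. Hence $N_{\nu'}(\calI[H])\le C$ by Lemma \ref{L:Conv}, and
$N_{\nu'}(w-v)\le2C$ by \eqref{E:Contr}. Now let $\eps\downarrow0$.
\end{proof}

Comparison of moments for ordered diffusion coefficients goes back to Hajek
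\cite{H} and to Cox, Fleischmann and Greven \cite{CFG}. For stochastic heat
equations, see Joseph, Khoshnevisan and Mueller \cite{JKM} and Chen and Kim
\cite{CK2}. We need a version with random coefficients, which we prove by
conditioning.

\begin{lemma}\label{L:Comp}
Let $\sigma$ be a bounded predictable field, let $\mu\in\calM$, and let $v$ solve
$v=J_\mu+\calI[\sigma v]$. Then $v(t,x)\ge0$ a.s. If
$0<\lambda_1\le|\sigma|\le\lambda_2$, then for all $p\ge1$, $t>0$ and all
probability measures $\pi$ with compact support,
\[
\Norm{\int U^\mu_{\lambda_1}(t,y)\pi(\ud y)}_p\le\Norm{\int v(t,y)\pi(\ud y)}_p
\le\Norm{\int U^\mu_{\lambda_2}(t,y)\pi(\ud y)}_p .
\]
\end{lemma}

\begin{proof}
Let $W'$ be an independent white noise, and let $(\calG_t)$ be the filtration of
$(W,W')$. Given a predictable field $c_1$ with values in $[-1,1]$, put
$c_2:=(1-c_1^2)^{1/2}$ and
\[
\ud W_1:=c_1\ud W+c_2\ud W',\qquad\ud W_2:=c_2\ud W-c_1\ud W'.
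\]
By L\'evy's characterization, $(W_1,W_2)$ is a pair of independent white noises
whose increments after time $t$ are independent of $\calG_t$. Also,
$\ud W=c_1\ud W_1+c_2\ud W_2$.

Let $(V,V')$ be either $(W,W')$ or $(W_1,W_2)$. For square integrable
$(\calG_t)$-predictable fields $H$ and $H'$,
\begin{align}\label{E:Proj}
\E\left[\iint H\,\ud V+\iint H'\,\ud V'\;\Big|\;V\right]
=\iint\E[H(s,y)\mid V]\,V(\ud s,\ud y).
\end{align}
Indeed, $\E[H(s,y)\mid V]$ depends only on $V$ up to time $s$. Both sides are
centered, and they have the same covariance with every $\iint\xi\,\ud V$ in which
$\xi$ is predictable for the filtration of $V$. By martingale representation, these
integrals are all the centered square integrable functionals of $V$.

Suppose that $|\sigma|\le\lambda_2$. Take $c_1=\sigma/\lambda_2$, and let $U$ be the
copy of $U_{\lambda_2}^\mu$ driven by $W_1$. We have
$\lambda_2\ud W_1=\sigma\ud W+\lambda_2c_2\ud W'$, and $\sigma$ is a functional of
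$W$. By \eqref{E:Proj}, the field $\E[U\mid W]$ solves the equation of $v$, so
$v=\E[U\mid W]$. Now $U\ge0$ by \eqref{E:Zpos}, because linearity gives
\begin{align}\label{E:Super}
U_\lambda^\mu(t,x)=\int_\R Z_\lambda(0,y;t,x)\,\mu(\ud y).
\end{align}
Hence $v\ge0$, and Jensen's inequality gives the upper bound.

Suppose that $|\sigma|\ge\lambda_1$. Take $c_1=\lambda_1/\sigma$, so that
$\sigma\ud W=\lambda_1\ud W_1+\sigma c_2\ud W_2$. By \eqref{E:Proj} and uniqueness,
$\E[v\mid W_1]$ is the copy of $U^\mu_{\lambda_1}$ driven by $W_1$. Jensen's
inequality gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ex}]
Existence, uniqueness and (1) follow from Lemma \ref{L:Fixed}.

(2) The difference $v=u'-u$ solves $v=J_{\mu'-\mu}+\calI[\sigma v]$ with
$\sigma=(\rho(u')-\rho(u))/(u'-u)$, where $0/0:=0$. It belongs to the uniqueness
class of Lemma \ref{L:Fixed}, so it is nonnegative by Lemma \ref{L:Comp}. Comparing
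with the zero solution gives $u\ge0$.

(3) The first claim holds because $\E J_{u(s,\cdot)}(1,0)=J_\mu(s+1,0)<\infty$. By
Picard iteration, the solution is a measurable function of the initial measure and
the noise. Evaluate this function at $u(s,y)\ud y$ and at the noise after time $s$,
which is independent of $\calF_s$, and call the result $\tilde u$. By the
stochastic Fubini theorem, $u(s+\cdot,\cdot)$ satisfies the same integral equation
as $\tilde u$. By (1) and Minkowski's inequality, both fields have $L^2(\Omega)$-norm
at most $C_TJ_\nu$ on $]0,T]\times\R$, where $\nu=J_\mu(s,y)\ud y$. They coincide by
\eqref{E:Contr}.
\end{proof}

\section{Proofs of Propositions \ref{P:gamma} and \ref{P:Lin}}\label{S:Lin}

Picard iteration gives the Wiener chaos expansion of $Z=Z_\lambda$. The term of
order $n$ in $Z(s,y;t,x)$ is the iterated integral, over $s<s_1<\dots<s_n<t$, of
\[
\lambda^n\,G(s_1-s,y_1-y)\,G(s_2-s_1,y_2-y_1)\cdots G(t-s_n,x-y_n).
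\]
We use the following standard consequences. The field $Z$ is stationary under
space-time shifts, and $Z(s,\cdot\,;t,\cdot)$ depends only on the noise in
$[s,t]\times\R$. The semigroup property of $G$ gives, for $0<s<t$,
\begin{align}\label{E:CK}
U_\lambda^\mu(t,x)=\int_\R U_\lambda^\mu(s,y)\,Z(s,y;t,x)\,\ud y\quad\text{a.s.}
\end{align}
The reflection $(s,y)\mapsto(t-s,-y)$ of the noise and the scaling of $G$ give
\begin{align}\label{E:Law}
\int_\R Z(0,0;t,x)\,\ud x\overset{d}{=}\int_\R Z(0,y;t,0)\,\ud y=M_\lambda(t)
\overset{d}{=}M_1(\lambda^{2a^*}t).
\end{align}
The first identity does not require $G$ to be even. All these integrals converge
in $L^2(\Omega)$ by \eqref{E:Apriori}.

\begin{proof}[Proof of Proposition \ref{P:gamma}]
Set $Q(t):=\Norm{M_\lambda(t)}_p$ and $Q(0):=1$, so that $1\le Q(t)\le2e^{Ct}$. Apply
Minkowski's inequality in \eqref{E:CK}, conditionally on the noise after time $s$.
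Since $Z\ge0$, this gives $Q(t)\le Q(s)Q(t-s)$. By subadditivity,
$g:=\lim_{t\to\infty}t^{-1}\log Q(t)$ exists, and
\begin{align}\label{E:Q}
e^{gt}\le Q(t)\le C_\eps e^{(g+\eps)t}\qquad\text{for all $t\ge0$ and $\eps>0$.}
\end{align}
Thus $\gamma_\lambda(p)=pg$ exists, and $\gamma_\lambda=\lambda^{2a^*}\gamma$ by
\eqref{E:Law}.

The function $f(t)=\E M_1(t)^2$ satisfies $f=1+h*f$, where
$h(t)=\int G(t,x)^2\ud x$. Its Laplace transform at $\omega>0$ is therefore finite
if and only if $\hat h(\omega)<1$. By Plancherel's theorem,
\[
\hat h(\omega)=\frac1{2\pi}\int_\R\frac{\ud\xi}{\omega+2\cos(\pi\delta/2)|\xi|^a}
=\frac{\omega^{-1/a^*}}{a\sin(\pi/a)\,(2\cos(\pi\delta/2))^{1/a}} .
\]
Hence $\hat h(\gamma(2))=1$, which is \eqref{E:gamma2}.

Let $1<p<r$ and $\theta:=((p-1)/(r-1))^{1/2}$. Nelson's theorem \cite{N} states that
multiplying the $n$-th chaos by $\theta^n$ is a contraction from $L^p(\Omega)$ to
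$L^r(\Omega)$. As in \cite{Le}, we obtain
$\Norm{M_\theta(t)}_r\le\Norm{M_1(t)}_p$, and so
$\theta^{2a^*}\gamma(r)/r\le\gamma(p)/p$. This is the monotonicity of the ratio.
Taking $r=2$ shows that $\gamma>0$ on $]1,2]$.

Finally, $\gamma$ is convex by H\"older's inequality, $\gamma\ge0$ and
$\gamma(1)=0$. It follows that $\gamma$ is continuous on $[1,\infty[$, strictly
increasing and unbounded.
\end{proof}

The next lemma uses the familiar idea that a heavy-tailed path travels far by one
large jump. The noise before the jump is independent of the noise after it.

\begin{lemma}\label{L:Jump}
Let $p\ge1$, $\eps>0$ and $g=\gamma_\lambda(p)/p$. There are $C$ and $t_0$ such that
for all $x\in\R$ and $\mu\in\calM$,
\begin{align}
\Norm{Z(0,0;t,x)}_p&\le Ce^{(g+\eps)t}\br x^{-1-a},&&t\ge1,\label{E:Zup}\\
\Norm{U_\lambda^\mu(t,x)}_p&\ge\tfrac12e^{g(t-1)}\inf_{|y-x|\le\exp(\eps t)}J_\mu(1,y),
&&t\ge t_0.\label{E:Ulow}
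\end{align}
\end{lemma}

\begin{proof}
Let $n=\lfloor t\rfloor$ and $t_i=it/n$, so that $1\le t_{i}-t_{i-1}\le2$. By
\eqref{E:CK}, $Z(0,0;t,x)$ is the integral over $y_1,\dots,y_{n-1}$ of the product
of the factors $Z(t_{i-1},y_{i-1};t_i,y_i)$, $1\le i\le n$, along a path from
$(0,0)$ to $(t,x)$. At least one spatial increment has size at least $|x|/n$. Since
$Z\ge0$,
\[
Z(0,0;t,x)\le\sum_{i=1}^{n}\iint_{|z-y|\ge|x|/n}
Z(0,0;t_{i-1},y)\,Z(t_{i-1},y;t_i,z)\,Z(t_i,z;t,x)\,\ud y\,\ud z,
\]
where a factor with equal times is a Dirac mass. On the domain of integration, the
middle factor has $L^p(\Omega)$-norm at most $Cn^{1+a}\br x^{-1-a}$, by
\eqref{E:Apriori}. The three factors are independent. Apply Minkowski's inequality
conditionally on the two outer factors, and then drop the constraint on $(y,z)$. By
\eqref{E:Law},
\[
\Norm{Z(0,0;t,x)}_p\le Cn^{1+a}\br x^{-1-a}\sum_{i=1}^{n}Q(t_{i-1})\,Q(t-t_i).
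\]
Now \eqref{E:Zup} follows from \eqref{E:Q}, applied with $\eps/2$.

Next, let $t\ge2$. Take $s=1$ in \eqref{E:CK} and condition on the noise after time
$1$. Jensen's inequality gives
\[
\Norm{U_\lambda^\mu(t,x)}_p\ge\Norm{\int_\R J_\mu(1,y)Z(1,y;t,x)\,\ud y}_p .
\]
By \eqref{E:Q} and \eqref{E:Zup},
\[
\Norm{\int_{|y-x|\le\exp(\eps t)}Z(1,y;t,x)\,\ud y}_p
\ge e^{g(t-1)}-Ce^{(g+\eps)(t-1)}e^{-a\eps t}.
\]
Because $a>1$, the right-hand side is at least $e^{g(t-1)}/2$ for large $t$. This
proves \eqref{E:Ulow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Lin}]
For $t$ in a bounded interval, use \eqref{E:Apriori}. For large $t$, combine
\eqref{E:Super} and Lemma \ref{L:Jump} with Lemma \ref{L:Kernel} (1) to get
\[
c\,t^{-1}e^{(g-(1+a)\eps)t}J_\mu(t,x)\le\Norm{U_\lambda^\mu(t,x)}_p
\le C\,t\,e^{(g+\eps)t}J_\mu(t,x).
\]
The result follows, since $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Lin}]
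Suppose first that $|\delta|=2-a$, and let $G_0$ be the Green function with
skewness $0$. Since $G\le CG_0$, the bound in Lemma \ref{L:Conv} holds if $J_\nu$ is
formed with $G_0$. Picard iteration then gives
$\Norm{Z(0,0;t,x)}_p\le Ce^{Ct}G_0(t,x)$. This bound can replace \eqref{E:Apriori}
in the proofs of Proposition \ref{P:gamma} and Lemma \ref{L:Jump}, which make no
other use of \eqref{E:G}. So both results hold for all $|\delta|\le2-a$.

As $\mu$ has compact support, \eqref{E:Super} and \eqref{E:Zup} give
$S_p(t,\alpha)^{1/p}\le Ce^{(g+\eps-(1+a)\alpha)t}$ for $t\ge1$. For the converse,
note that $J_\mu(1,y)\ge c|y|^{-1-a}$ near at least one of $\pm\infty$. Apply
\eqref{E:Ulow} at the corresponding point $x=\pm e^{\alpha t}$, with $\eps<\alpha$.
This gives $S_p(t,\alpha)^{1/p}\ge ce^{(g-(1+a)\alpha)t}$ for large $t$.
\end{proof}

\section{Proofs of Theorems \ref{T:Lyap} and \ref{T:Growth}}\label{S:Nonlin}

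In this section, \eqref{E:lingrow} holds and $p>1$ is fixed. The sign of $\rho$ is
constant on $]0,\infty[$, and we may take it to be positive by changing $W$ to $-W$.
We use a nonnegative version of $u$, and we read $\rho(u)/u$ as $l_\rho$ where
$u=0$. Thus Lemma \ref{L:Comp} applies to $u$ itself, with
$\sigma=\rho(u)/u\in[l_\rho,L]$. For $q>1$, define
\[
\Psi_q(z):=\begin{cases}z^q,&0\le z\le1,\\ z^p,&z\ge1.\end{cases}
\]
This function need not be convex, so we use a substitute for Jensen's inequality.

\begin{lemma}\label{L:Jensen}
Let $\Phi:[0,\infty[\,\to[0,\infty[$ vanish at $0$. Suppose that $\Phi(z)/z$ is
nondecreasing and that $\Phi(z)/z^r$ is nonincreasing. Then
\[
\Phi(z+z')\le2^r(\Phi(z)+\Phi(z')),\qquad
\Phi\left(\int f\,\ud\pi\right)\le2^r\int\Phi(f)\,\ud\pi,
\]
for all $z,z'\ge0$, all measures $\pi$ of mass at most $1$, and all integrable
$f\ge0$.
\end{lemma}

\begin{proof}
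The first bound follows from $\Phi(2z)\le2^r\Phi(z)$. For the second, suppose that
$m:=\int f\ud\pi>0$. Then $\int_{\{f>m/2\}}f\ud\pi\ge m/2$. Since $\Phi(z)/z$ is
nondecreasing, $\int\Phi(f)\ud\pi\ge\Phi(m/2)\ge2^{-r}\Phi(m)$.
\end{proof}

We next approximate $u$ on a fixed time interval. For $*\in\{0,\infty\}$, let
$\sigma_*(s,y)$ be the point of $[l_*,L_*]$ closest to $\rho(u(s,y))/u(s,y)$, and
let $v_*$ solve
\[
v_*=J_\mu+\calI[\sigma_*v_*].
\]
By Lemma \ref{L:Comp}, the moments of $v_*$ lie between those of $U^\mu_{l_*}$ and
$U^\mu_{L_*}$. Set $\chi(z):=\min(z,z^{1+\vartheta})$.

\begin{lemma}\label{L:Approx}
For $T>0$ and $r\ge1$, there is $B$ such that for all $\mu\in\calM$ and $x\in\R$,
\begin{align}
\Norm{u(T,x)-v_\infty(T,x)}_r&\le J_\mu(T,x)+B,\label{E:Ainf}\\
\Norm{u(T,x)-v_0(T,x)}_r&\le J_f(T,x)+BJ_{\chi(f)}(T,x)
&&\text{if $\mu(\ud y)=f(y)\ud y$,}\label{E:A0f}\\
\Norm{u(T,x)-v_0(T,x)}_r&\le\big(1+B\mu(\R)^\vartheta\big)J_\mu(T,x)
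&&\text{if $\mu(\R)<\infty$.}\label{E:A0m}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $r\ge2$. We have $u=J_\mu+\calI[\sigma_*u+H_*]$, where
$|H_*|=u\cdot\mathrm{dist}(\rho(u)/u,[l_*,L_*])$. This distance is bounded, and it
tends to $0$ as $u\to*$. Hence, for each $\eta>0$,
\[
|H_\infty|\le\eta u+C_\eta,\qquad|H_0|\le\eta u+C_\eta\chi(u).
\]
On $]0,T]\times\R$, the bound \eqref{E:Apriori} gives $\Norm u_r\le CJ_\mu$ and
\[
\Norm{\chi(u)}_r\le\min\left(\Norm u_r,\Norm u_{r(1+\vartheta)}^{1+\vartheta}\right)
\le C\chi(J_\mu).
\]
Now observe that $1=J_1$, that $\chi(J_f)\le4J_{\chi(f)}$ by Lemma \ref{L:Jensen},
and that
\[
\chi(J_\mu(s,y))\le C\mu(\R)^\vartheta s^{-\vartheta/a}J_\mu(s,y)
\]
by \eqref{E:G}. So Lemma \ref{L:Fixed} (2) applies in each of the three cases. It
gives the stated bounds with $C\eta J_\mu$ as the first term, where $C$ does not
depend on $\eta$. Take $\eta=1/C$.
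\end{proof}

\subsection{Upper bound}

In this subsection, $q=q_+$, $r_1:=\min(p,q)$ and $r_2:=\max(p,q)$. For intermediate
values of $u$, the ratio $\rho(u)/u$ may be as large as $L$. On that range we use a
power close to $1$. By Proposition \ref{P:gamma}, we can fix $p_0\in\;]1,r_1[$ with
$\gamma_L(p_0)\le\gamma_+$. For $K>1$, set
\[
\Phi_K(z):=\begin{cases}
K^{q-p_0}z^q,&0\le z\le1/K,\\
z^{p_0},&1/K\le z\le K,\\
K^{p_0-p}z^p,&z\ge K.
\end{cases}
\]
Lemma \ref{L:Jensen} applies to $\Phi_K$ with $r=r_2$, for every $K$. Also,
$\Phi_K$ is comparable to $\Psi_q$, with constants that depend on $K$. Hence
\begin{align}\label{E:PhiScale}
\Phi_K(\theta z)\le C_K\,\theta^{r_1}\Phi_K(z)\qquad\text{for $0\le\theta\le1$ and $z\ge0$.}
\end{align}

\begin{lemma}\label{L:Step}
For each $\eps>0$, there is $C_0$ with the following property. For each $T\ge1$,
there are $K$ and $B_0$ such that, whenever $\mu=f(y)\ud y\in\calM$, $x\in\R$ and
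$D\subset\R$ is a Borel set,
\[
\E\,\Phi_K(u(T,x))\le C_0\,e^{(\gamma_++\eps)T}J_{\Phi_K(f_1)}(T,x)
+B_0\,\Phi_K\big(J_{f_2}(T,x)\big),
\]
where $f_1=f1_{\R\setminus D}$ and $f_2=f1_D$.
\end{lemma}

\begin{proof}
We omit the argument $(T,x)$ and write $J=J_f$. We claim that there are
$A=Ce^{(\gamma_++\eps)T}\ge1$, with $C$ independent of $T$, and constants $B\ge1$
and $\eta\in\;]0,1]$ that depend on $T$, such that
\begin{align}\label{E:Four}
\begin{aligned}
\E\,u^{p_0}&\le AJ^{p_0},&\qquad\E\,u^p&\le AJ^p+BJ^{p_0},\\
\E\,u^{r_2}&\le BJ^{r_2},&\qquad\E\,u^q&\le AJ^q+BJ_{\tilde f}^{\,q},
\end{aligned}
\end{align}
where $\tilde f:=f1_{\{f>\eta\}}$. The bound for $p_0$ follows from Lemma
\ref{L:Comp} and Proposition \ref{P:Lin}, and the bound for $r_2$ follows from
\eqref{E:Apriori}. By \eqref{E:qpm}, Lemma \ref{L:Comp} and Proposition
\ref{P:Lin} also give
\[
\E\,v_\infty^p\le Ce^{(\gamma_++\eps)T}J^p,\qquad
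\E\,v_0^q\le Ce^{(\gamma_++\eps)T}J^q.
\]
The bound for $p$ now follows from \eqref{E:Ainf} if $J\ge1$, and from
\eqref{E:Apriori} if $J\le1$. For the bound for $q$, use \eqref{E:A0f} and
$\chi(f)\le\eta^\vartheta f+\tilde f$, with $\eta$ so small that $\eta^\vartheta$
times the constant in \eqref{E:A0f} is at most $1$. This proves \eqref{E:Four}.

Choose $K>1/\eta$ so large that
\begin{align}\label{E:Kchoice}
BK^{p_0-r_1}\le1\qquad\text{and}\qquad B(K\eta)^{1-p_0}\le1,
\end{align}
and write $\Phi=\Phi_K$.

Suppose first that $J\ge1/K$. Then $\Phi(J)=\max(J^{p_0},K^{p_0-p}J^p)$. For all
$z\ge0$, we have $\Phi(z)\le z^{p_0}+K^{p_0-p}z^p$. By \eqref{E:Four} and
\eqref{E:Kchoice},
\[
\E\,\Phi(u)\le(A+1)J^{p_0}+AK^{p_0-p}J^p\le3A\,\Phi(J).
\]

Suppose next that $J<1/K$. For all $z\ge0$, we have
$\Phi(z)\le K^{q-p_0}z^q+z^{r_2}$. Also, $BJ^{r_2}\le K^{q-p_0}J^q=\Phi(J)$ and
$J_{\tilde f}\le J<1/K$. So \eqref{E:Four} gives
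\[
\E\,\Phi(u)\le(A+1)\Phi(J)+B\,\Phi(J_{\tilde f}).
\]
Let $\tilde f_1:=f_11_{\{f_1>\eta\}}$, so that $\tilde f\le\tilde f_1+f_2$. We have
$\Phi(z)\le K^{1-p_0}z$ for $z\le1/K$, and $\Phi(z)\ge\eta^{p_0-1}z$ for $z>\eta$.
Therefore
\[
B\,\Phi(J_{\tilde f_1})\le BK^{1-p_0}J_{\tilde f_1}
\le B(K\eta)^{1-p_0}J_{\Phi(f_1)}\le J_{\Phi(f_1)} .
\]

By Lemma \ref{L:Jensen}, we obtain in both cases
\[
\E\,\Phi(u)\le3A\,\Phi(J)+2^{r_2}\left(J_{\Phi(f_1)}+B\,\Phi(J_{f_2})\right).
\]
The same lemma gives $\Phi(J)\le4^{r_2}J_{\Phi(f_1)}+2^{r_2}\Phi(J_{f_2})$, and the
result follows.
\end{proof}

\begin{proposition}\label{P:Upper}
Suppose that $J_\mu(1,x)\le C\br x^{-b}$ for some $b\in[0,1+a]$, and let
$\kappa=\min\{(1+a)p,\,bq_+\}$. For each $\eps>0$, there is $C'$ such that
\[
\E\,\Psi_{q_+}(u(t,x))\le C'e^{(\gamma_++2\eps)t}\br x^{-\kappa}
\qquad\text{for all $t\ge1$ and $x\in\R$.}
\]
\end{proposition}

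\begin{proof}
Take $C_0$ from Lemma \ref{L:Step}, and fix $T\ge1$ with
$2^\kappa C_0+1\le e^{\eps T}$. This determines $K$, $B_0$ and $\Phi=\Phi_K$. Let
\[
\psi(x):=(1+|x|/R)^{-\kappa},
\]
where $R\ge1$ will be chosen last. We claim that for all $t>0$ and $Q>0$,
\begin{align}\label{E:Induct}
\E\,\Phi(u(t,\cdot))\le Q\psi\quad\Longrightarrow\quad
\E\,\Phi(u(t+T,\cdot))\le e^{(\gamma_++2\eps)T}Q\psi .
\end{align}

Fix $x$. Let $D=\emptyset$ if $|x|\le R$, and $D=\{y:|y|<|x|/2\}$ otherwise. In both
cases, $\psi(y)\le2^\kappa\psi(x)$ for $y\notin D$. By Theorem \ref{T:Ex} (3) and
Lemma \ref{L:Step},
\begin{align}\label{E:OneStep}
\E\,\Phi(u(t+T,x))\le2^\kappa C_0e^{(\gamma_++\eps)T}Q\psi(x)+B_0\,\E\,\Phi(Y),
\end{align}
where $Y:=\int_DG(T,x-y)u(t,y)\ud y$.

It remains to bound $\E\,\Phi(Y)$ when $|x|>R$. Let $\varphi:=\psi^{1/r_1}$ and
$\Sigma:=\int_D\varphi(y)\ud y$. Since $\kappa/r_1\le1+a$,
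\[
\frac{\Sigma}{\varphi(x)}=\int_D\left(\frac{R+|x|}{R+|y|}\right)^{\kappa/r_1}\ud y
\le\int_\R\left(\frac{2|x|}{R+|y|}\right)^{1+a}\ud y\le C|x|^{1+a}R^{-a}.
\]
For $y\in D$, \eqref{E:G} gives $G(T,x-y)\le CT|x|^{-1-a}$. Hence
$G(T,x-y)\le\zeta\varphi(x)/\Sigma$, with $\zeta:=CTR^{-a}$, and
\[
Y\le\int_D\frac{\zeta\varphi(x)}{\varphi(y)}\,u(t,y)\,\frac{\varphi(y)\ud y}{\Sigma}.
\]
Take $R$ so large that $\zeta\le1$. Then $\zeta\varphi(x)/\varphi(y)\le1$ on $D$. By
Lemma \ref{L:Jensen} and \eqref{E:PhiScale},
\[
\E\,\Phi(Y)\le2^{r_2}C_K\zeta^{r_1}\int_D\frac{\psi(x)}{\psi(y)}\,
\E\,\Phi(u(t,y))\,\frac{\varphi(y)\ud y}{\Sigma}\le2^{r_2}C_K\zeta^{r_1}Q\psi(x).
\]
Increase $R$ so that $2^{r_2}B_0C_K\zeta^{r_1}\le1$. Then \eqref{E:OneStep} implies
\eqref{E:Induct}.

Finally, $\Psi_q(z)\le z^q+z^{r_2}$. For $t\in[1,1+T]$, \eqref{E:Apriori} and Lemma
\ref{L:Kernel} (1) therefore give $\E\,\Phi(u(t,x))\le C\br x^{-bq}\le C\psi(x)$.
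Iterating \eqref{E:Induct} proves the proposition.
\end{proof}

\subsection{Lower bound}

We first compare the moments of $u$ at different points.

\begin{lemma}\label{L:Harnack}
For $r\ge1$, there is $c=c(a,\delta,r,L)>0$ such that for all $\mu\in\calM$, $t>1$
and $x\in\R$,
\begin{gather}
c\Norm{u(t,0)}_r\le\Norm{\int_0^1u(t,y)\ud y}_r\le c^{-1}\Norm{u(t,0)}_r,\label{E:H1}\\
\Norm{u(t,x)}_r\ge c\,\br x^{-1-a}\Norm{u(t,0)}_r .\label{E:H2}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y_x:=\int G(1,x-y)u(t-1,y)\ud y=\E[u(t,x)\mid\calF_{t-1}]$. By Theorem
\ref{T:Ex}, $\Norm{Y_x}_r\le\Norm{u(t,x)}_r\le C\Norm{Y_x}_r$. By Lemma
\ref{L:Kernel} (1), $Y_z\le C\br{x-z}^{1+a}Y_x$. These two facts give \eqref{E:H2}
and, with Minkowski's inequality, the upper bound in \eqref{E:H1}. The lower bound
holds because $\E[\int_0^1u(t,y)\ud y\mid\calF_{t-1}]\ge cY_0$.
\end{proof}

\begin{proposition}\label{P:Lower}
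For each $\eps\in\;]0,\gamma_-[$, there is $c>0$ such that for all $\mu\in\calM$,
$t>1$ and $x\in\R$,
\[
1+\E\left(u(t,x)^p\right)\ge c\,e^{(\gamma_--\eps)t}\big(J_\mu(1,x)\wedge1\big)^{q_-}.
\]
\end{proposition}

\begin{proof}
By translation, we may take $x=0$. Write $q=q_-$, $I=[0,1]$, $X_t=\int_Iu(t,y)\ud y$
and $X_0=m=\mu(I)$. No constant below depends on $\mu$.

\medskip\noindent{\it Step 1.} We show that there are $T>1$, $K>1$, an integer
$N\ge1$ and $c_0>0$ such that, with $A:=e^{(\gamma_--\eps)T}>1$,
\begin{align}
\E\left[X_T^p1_{\{X_T\ge K\}}\right]&\ge Am^p&&\text{if $m\ge K$,}\label{E:High}\\
\E\left[(X_T\wedge1)^q\right]&\ge Am^q&&\text{if $m\le1/K$,}\label{E:Low}\\
P(X_{NT}\ge K)&\ge c_0&&\text{if $m\ge1/K$.}\label{E:Mid}
\end{align}
The left-hand sides increase with $\mu$, by Theorem \ref{T:Ex} (2). So we may assume
in this step that $\mu$ is carried by $I$. Then $J_\mu(T,0)\ge cT^{-1/a}m$ for
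$T\ge1$, and $\int_IJ_\mu(T,y)\ud y\le m$. Apply Proposition \ref{P:Lin} and
\eqref{E:H1} to the linear equation. In view of \eqref{E:qpm}, we can fix $T$ so
large that
\[
\Norm{\int_IU^\mu_{l_\infty}(T,y)\ud y}_p\ge\big((2A)^{1/p}+2\big)m,\qquad
\Norm{\int_IU^\mu_{l_0}(T,y)\ud y}_q\ge\big((2A)^{1/q}+2\big)m.
\]
By Lemma \ref{L:Comp}, the same bounds hold for $v_\infty$ and $v_0$, respectively.
Then \eqref{E:Ainf} and \eqref{E:A0m} give
\[
\E X_T^p\ge2Am^p\quad\text{if $m\ge B$},\qquad
\E X_T^q\ge2Am^q\quad\text{if $Bm^\vartheta\le1$}.
\]
For $K\ge B$, the first bound implies \eqref{E:High}, since
$\E[X_T^p1_{\{X_T<K\}}]\le K^p\le m^p$. For $K$ large, the second implies
\eqref{E:Low}, since $(z\wedge1)^q\ge z^q-z^{q+1}$ and $\E X_T^{q+1}\le C_Tm^{q+1}$.
Fix such a $K$.

For \eqref{E:Mid}, we may also assume that $m=1/K$. We have $\gamma_{l_\rho}(2)>0$.
By Lemma \ref{L:Comp}, Proposition \ref{P:Lin} and \eqref{E:H1}, there is $N$ such
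that $\E X_{NT}^2\ge2K^2$. By \eqref{E:Apriori}, $\E X_{NT}^4\le C$. Hence
\[
K^2\le\E\left[X_{NT}^21_{\{X_{NT}\ge K\}}\right]\le C^{1/2}P(X_{NT}\ge K)^{1/2},
\]
which proves \eqref{E:Mid}.

\medskip\noindent{\it Step 2.} We show that there is $c_1\in\;]0,1]$ such that for
all $n\ge0$ and all $\mu\in\calM$,
\begin{align}\label{E:Chain}
\E\,\Psi_q(X_{nT})\ge c_1A^n(m\wedge1)^q.
\end{align}
Suppose that $m\ge1/K$. For $n\ge N$, the Markov property, \eqref{E:High} and
\eqref{E:Mid} give
\[
\E\,\Psi_q(X_{nT})\ge\E\left[X_{nT}^p1_{\{X_{nT}\ge K\}}\right]
\ge A^{n-N}\,\E\left[X_{NT}^p1_{\{X_{NT}\ge K\}}\right]\ge c_0A^{n-N}.
\]
For $n<N$, we have $\E X_{nT}\ge c/K$, so $\E\,\Psi_q(X_{nT})$ is bounded below by
Lemma \ref{L:Jensen}. We can thus fix $c_1$ so that \eqref{E:Chain} holds for all
$n$ whenever $m\ge1/K$.

Now argue by induction on $n$, for all $\mu$ at once. The case $n=0$ is clear.
Assume \eqref{E:Chain} for $n$, and let $m<1/K$. By the Markov property at time $T$
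and \eqref{E:Low},
\[
\E\,\Psi_q(X_{(n+1)T})\ge c_1A^n\,\E\left[(X_T\wedge1)^q\right]\ge c_1A^{n+1}m^q.
\]
This proves \eqref{E:Chain}.

\medskip\noindent{\it Step 3.} Write $t=\tau+nT$ with $\tau\in[1,1+T[$. By
\eqref{E:Apriori} and Lemma \ref{L:Kernel} (1), both $\E X_\tau$ and
$\Norm{X_\tau}_2$ are comparable to $J_\mu(1,0)$. The Paley--Zygmund inequality
gives $P(X_\tau\ge cJ_\mu(1,0))\ge c$. By the Markov property at time $\tau$ and
\eqref{E:Chain},
\[
\E\,\Psi_q(X_t)\ge c_1A^n\,\E\left[(X_\tau\wedge1)^q\right]
\ge c\,e^{(\gamma_--\eps)t}\big(J_\mu(1,0)\wedge1\big)^q .
\]
To conclude, use $\Psi_q(z)\le1+z^p$ and \eqref{E:H1}.
\end{proof}

\subsection{Proofs of the two theorems and of Proposition \ref{P:Example}}

\begin{proof}[Proof of Theorem \ref{T:Lyap}]
Since $J_\mu(1,x)>0$ and $\gamma_->0$, Proposition \ref{P:Lower} gives
$\underline m_p(x)\ge\gamma_-$.

For the upper bound, let $\eps>0$ and $g=\gamma_+/p$. By \eqref{E:Ainf}, Lemma
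\ref{L:Comp} and Proposition \ref{P:Lin}, there are $T$ and $B$ such that, for all
initial data,
\[
\Norm{u(T,x)}_p\le\big(e^{(g+\eps)T}-1\big)J_\mu(T,x)+B.
\]
By the Markov property and Minkowski's inequality,
\[
\Norm{u(t+T,x)}_p\le\big(e^{(g+\eps)T}-1\big)\int_\R G(T,x-y)\Norm{u(t,y)}_p\ud y+B.
\]
So if $\Norm{u(t,\cdot)}_p\le Q(1+J_\mu(t,\cdot))$ with $Q\ge B$, then the same bound
holds at time $t+T$ with $e^{(g+\eps)T}Q$ in place of $Q$. Starting from
\eqref{E:Apriori} on $]0,T]$, we obtain
$\Norm{u(t,x)}_p\le Ce^{(g+\eps)t}(1+J_\mu(t,x))$ for all $t>0$. Since
$J_\mu(t,x)\le CtJ_\mu(1,x)$ for $t\ge1$, it follows that
$\overline m_p(x)\le\gamma_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Growth}]
(1) The middle inequality holds because $S_p(t,\alpha)$ is nonincreasing in
$\alpha$. Let $\kappa_-$ and $\kappa_+$ be the denominators on the left and on the
right of \eqref{E:Bounds}.

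By \eqref{E:H2} and Theorem \ref{T:Lyap},
\[
\liminf_{t\to\infty}t^{-1}\log S_p(t,\alpha)\ge\gamma_--(1+a)p\,\alpha .
\]
By Proposition \ref{P:Lower},
$1+S_p(t,\alpha)\ge c\,e^{(\gamma_--\eps)t}j(e^{\alpha t})^{q_-}$. So the same lower
limit is at least $\gamma_--\overline\beta q_-\alpha$ whenever this number is
positive. Together, these two bounds give
\begin{align}\label{E:RateLow}
\liminf_{t\to\infty}t^{-1}\log S_p(t,\alpha)\ge\gamma_--\kappa_-\alpha>0
\qquad\text{for $0<\alpha<\gamma_-/\kappa_-$.}
\end{align}
Hence $\underline e(p)\ge\gamma_-/\kappa_-$.

For the upper bound, we may assume that $\underline\beta>0$. Proposition
\ref{P:Upper} then applies with any $b\in\;]0,\underline\beta[$. Letting
$b\uparrow\underline\beta$ and $\eps\downarrow0$, we see that
\[
\limsup_{t\to\infty}t^{-1}\log V(t)\le\gamma_+-\kappa_+\alpha,\qquad\text{where }
V(t):=\sup_{|x|\ge\exp(\alpha t)}\E\,\Psi_{q_+}(u(t,x)).
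\]
If $q_+\le p$, then $z^p\le\Psi_{q_+}(z)$. If $q_+>p$, then
$\E[u^p1_{\{u\le1\}}]\le(\E\,\Psi_{q_+}(u))^{p/q_+}$ by H\"older's inequality. In
both cases,
\begin{align}\label{E:SV}
S_p(t,\alpha)\le V(t)+V(t)^{\min(1,\,p/q_+)}.
\end{align}
For $\alpha>\gamma_+/\kappa_+$, the right-hand side decays exponentially. Hence
$\overline e(p)\le\gamma_+/\kappa_+$.

(2) Here $\gamma_-=\gamma_+$ and $\kappa_-=\kappa_+=\kappa$, so the two bounds in
(1) agree. If $\beta>0$ and $\alpha<\gamma_+/\kappa$, then \eqref{E:SV} gives
$\limsup t^{-1}\log S_p(t,\alpha)\le\gamma_+-\kappa\alpha$. This matches
\eqref{E:RateLow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Example}]
Set $e_i:=\gamma_{\lambda_i}(p)/((1+a)p)$ for $i=1,2$. Consider coefficients
$\rho_h(z)=z\,h(\log|z|)$, where $h:\R\to[\lambda_1,\lambda_2]$ is $1$-Lipschitz and
equals $\lambda_1$ on $]-\infty,0]$. They satisfy \eqref{E:lingrow}, and they are
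$(\lambda_2+1)$-Lipschitz. Let $u_h$ be the corresponding solution.

If $h=h'$ on $]-\infty,\log N]$, then
$|\rho_h(z)-\rho_{h'}(z)|\le\lambda_2N^{-\vartheta}z^{1+\vartheta}$ for $z\ge0$. By
\eqref{E:Apriori} and \eqref{E:G}, for $s\le t$,
\[
\Norm{u_h(s,y)^{1+\vartheta}}_{p\vee2}\le C_t\,s^{-\vartheta/a}G(s,y).
\]
Lemma \ref{L:Fixed} (2) therefore gives
\begin{align}\label{E:Close}
\sup_{x\in\R}\Norm{u_h(t,x)-u_{h'}(t,x)}_p\le C_tN^{-\vartheta},
\end{align}
where $C_t$ does not depend on $h$, $h'$ or $N$.

We construct functions $h_n$ that are eventually equal to $\lambda_1$ for odd $n$,
and to $\lambda_2$ for even $n$. Start from $h_1\equiv\lambda_1$ and $N_0=1$. Given
$h_n$, Theorem \ref{T:Growth} (2) applies to $u_{h_n}$ with $q\ge p$. Both of its
indices equal $e_1$ if $n$ is odd, and $e_2$ if $n$ is even. So there is $t_n\ge n$
such that, for $u_{h_n}$,
\[
S_p\big(t_n,(1+\tfrac1n)e_1\big)^{1/p}\le\tfrac12\quad\text{($n$ odd)},\qquad
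S_p\big(t_n,(1-\tfrac1n)e_2\big)^{1/p}\ge2\quad\text{($n$ even)}.
\]
Choose $N_n\ge N_{n-1}+1$ such that $C_{t_n}N_n^{-\vartheta}\le1/2$ and $h_n$ is
constant on $[\log N_n,\infty[$. Let $h_{n+1}$ agree with $h_n$ up to $\log N_n$,
then move with slope $\pm1$ to the other value, and stay there.

Let $h=\lim h_n$ and $\rho=\rho_h$. Then $l_0=L_0=l_\infty=\lambda_1$ and
$L_\infty=\lambda_2$. By \eqref{E:Close}, the solution $u_h$ satisfies
$S_p(t_n,\alpha)\le1$ for each $\alpha>e_1$ and all large odd $n$. It also satisfies
$S_p(t_n,\alpha)\ge1$ for each $\alpha<e_2$ and all large even $n$. Hence
$\underline e(p)\le e_1$ and $\overline e(p)\ge e_2$. The reverse inequalities follow
from \eqref{E:Bounds}, since $q_-=p$ and $q_+>p$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BJ} K.~Bogdan and T.~Jakubowski.
Estimates of heat kernel of fractional Laplacian perturbed by gradient operators.
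{\it Comm. Math. Phys.} 271 (2007), 179--198.

\bibitem{CR} X.~Cabr\'e and J.-M.~Roquejoffre.
The influence of fractional diffusion in Fisher--KPP equations.
{\it Comm. Math. Phys.} 320 (2013), 679--722.

\bibitem{CDheat} L.~Chen and R.~C.~Dalang.
Moments and growth indices for the nonlinear stochastic heat equation with rough
initial conditions. {\it Ann. Probab.} 43 (2015), 3006--3051.

\bibitem{CD} L.~Chen and R.~C.~Dalang.
Moments, intermittency and growth indices for the nonlinear fractional stochastic
heat equation. {\it Stoch. Partial Differ. Equ. Anal. Comput.} 3 (2015), 360--397.
Numbered references are to the September 2014 preprint, arXiv:1409.4305.

\bibitem{CGS} L.~Chen, Y.~Guo and J.~Song.
Moments and asymptotics for a class of SPDEs with space-time white noise.
arXiv:2206.10069.

\bibitem{CK} L.~Chen and K.~Kim.
On comparison principle and strict positivity of solutions to the nonlinear
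stochastic fractional heat equations.
{\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 358--388. arXiv:1410.0604.

\bibitem{CK2} L.~Chen and K.~Kim.
Stochastic comparisons for stochastic heat equation. arXiv:1912.05350.

\bibitem{CoK} D.~Conus and D.~Khoshnevisan.
On the existence and position of the farthest peaks of a family of stochastic heat
and wave equations. {\it Probab. Theory Related Fields} 152 (2012), 681--701.

\bibitem{CFG} J.~T.~Cox, K.~Fleischmann and A.~Greven.
Comparison of interacting diffusions and an application to their ergodic theory.
{\it Probab. Theory Related Fields} 105 (1996), 513--528.

\bibitem{DD} L.~Debbi and M.~Dozzi.
On the solutions of nonlinear stochastic fractional partial differential equations
in one spatial dimension. {\it Stochastic Process. Appl.} 115 (2005), 1764--1781.

\bibitem{FK} M.~Foondun and D.~Khoshnevisan.
Intermittence and nonlinear parabolic stochastic partial differential equations.
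{\it Electron. J. Probab.} 14 (2009), 548--568.

\bibitem{FLO} M.~Foondun, W.~Liu and M.~Omaba.
Moment bounds for a class of fractional stochastic heat equations. arXiv:1409.5687.

\bibitem{GN} N.~Guerngar and E.~Nane.
Propagation of high peaks for the space-time fractional stochastic partial
differential equations. arXiv:2403.01379.

\bibitem{H} B.~Hajek.
Mean stochastic comparison of diffusions.
{\it Z. Wahrsch. Verw. Gebiete} 68 (1985), 315--329.

\bibitem{HLN} J.~Huang, K.~L\^e and D.~Nualart.
Large time asymptotics for the parabolic Anderson model driven by spatially
correlated noise. arXiv:1509.00897.

\bibitem{JKM} M.~Joseph, D.~Khoshnevisan and C.~Mueller.
Strong invariance and noise-comparison principles for some parabolic stochastic
PDEs. arXiv:1404.6911.

\bibitem{Le} K.~L\^e.
A remark on a result of Xia Chen. arXiv:1509.08120.

\bibitem{N} E.~Nelson.
The free Markoff field. {\it J. Funct. Anal.} 12 (1973), 211--227.

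\bibitem{SW} Y.~Shiozawa and J.~Wang.
Lyapunov exponents and growth indices for fractional stochastic heat equations with
space-time L\'evy white noise. arXiv:2509.23534.

\bibitem{W} J.~B.~Walsh.
An introduction to stochastic partial differential equations.
In {\it \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in
Math. 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
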